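# A short proof of the Kopfer–Sturm characterization of super-Ricci flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kopfer and Sturm proved that four conditions on a time-dependent metric measure space are equivalent: dynamic convexity of the entropy, a transport estimate, a gradient estimate, and a Bochner inequality. We give a much shorter proof, under the same hypotheses and for every dimension parameter $N\in(0,\infty]$. The equivalence of the first two conditions comes from one differential inequality. The transport and gradient estimates are linked by linearization and Hilbert space duality.

## 1. The theorem

We use the setting of [KS]. Let $X$ be a compact space with geodesic metrics $d_t$ and measures $m_t=e^{-f_t}m$ for $0<t<T$, where $m$ is finite and has full support. The functions $f_t$ are uniformly bounded and uniformly Lipschitz, and
$$|f_t-f_s|\le L|t-s|,\qquad |\log (d_t/d_s)|\le L|t-s|.$$
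Each slice $(X,d_t,m_t)$ satisfies $\mathrm{RCD}^*(K,N')$ for fixed $K$ and $N'<\infty$. We may take $K<0$. The data extend by continuity to $[0,T]$, and the curvature condition persists by stability [EKS].

Let $\Gamma_t$, $\mathcal E_t=\int\Gamma_t\,dm_t$ and $\Delta_t$ be the squared gradient, Dirichlet form and Laplacian of a slice. The form domain $\mathcal F$ does not depend on $t$, and
$$e^{-2L|t-s|}\Gamma_s\le\Gamma_t\le e^{2L|t-s|}\Gamma_s. \tag{1}$$

On the space $\mathcal P$ of probability measures, let $W_t$ be the quadratic Wasserstein distance and $S_t$ the entropy relative to $m_t$. The entropy is lower semicontinuous and bounded below, and $S_t\le S_s+L|t-s|$. Put
$$\Lambda_t(\mu,\nu)=\liminf_{s\uparrow t}\frac{W_t^2(\mu,\nu)-W_s^2(\mu,\nu)}{2(t-s)},\qquad\text{so that } |\Lambda_t|\le LW_t^2 .$$

Let $P_{t,s}$ be the heat propagator, $P^*_{t,s}$ its adjoint, and $\hat P_{t,s}$ its dual on $\mathcal P$. They are constructed below. Given $s<t$, we always write
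$$u_r=P_{r,s}u,\qquad g_r=P^*_{t,r}g,\qquad \mu_r=\hat P_{t,r}\mu .$$
Set
$$\mathbf\Gamma_{2,r}(u)(g)=\int\Big[\tfrac12\Gamma_r(u)\Delta_rg+(\Delta_ru)^2g+\Gamma_r(u,g)\Delta_ru\Big]dm_r .$$
Let $\dot\Gamma_r(u_r)$ be any weak subsequential limit in $L^2((s,t)\times X)$ of $(\Gamma_{r+\delta}-\Gamma_{r-\delta})(u_r)/2\delta$ as $\delta\downarrow0$.

**Theorem** ([KS, Theorems 1.7 and 1.9]). *Let $N\in(0,\infty]$, with $1/\infty=0$. The following are equivalent.*

**(I)** *For a.e. $t$ and every $W_t$-geodesic $(\eta^a)_{a\in[0,1]}$ whose endpoints have finite entropy, the function $e(a)=S_t(\eta^a)$ satisfies*
$$e'(1)-e'(0)+\Lambda_t(\eta^0,\eta^1)\ge\frac1N\big(e(1)-e(0)\big)^2 .$$

**(II)** *For $0\le s<t\le T$ and $\mu,\nu\in\mathcal P$,*
$$W_s^2(\mu_s,\nu_s)+\frac2N\int_s^t\big(S_r(\mu_r)-S_r(\nu_r)\big)^2dr\le W_t^2(\mu,\nu).$$

**(III)** *For $0<s<t<T$ and $u\in\mathcal F$,*
$$\Gamma_t(u_t)+\frac2N\int_s^t(P_{t,r}\Delta_ru_r)^2\,dr\le P_{t,s}\Gamma_s(u)\qquad m\text{-a.e.}$$

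**(IV)** *Let $0<s<t<T$, let $u$ be Lipschitz, and let $0\le g\in\mathcal F\cap L^\infty$ with $\int g\,dm_t=1$. Then the $u_r$ are uniformly Lipschitz, and for a.e. $r\in(s,t)$,*
$$\mathbf\Gamma_{2,r}(u_r)(g_r)\ge\frac12\int\dot\Gamma_r(u_r)g_r\,dm_r+\frac1N\Big(\int\Delta_ru_r\,g_r\,dm_r\Big)^2 .$$

In (I), $e$ is semiconvex. Its one-sided derivatives $e'(0)\in[-\infty,\infty)$ and $e'(1)\in(-\infty,\infty]$ therefore exist and equal the Dini derivatives used in [KS].

The normalization of $g$ in (IV) appears in the proof in [KS, §5.4], though not in the statement. It is immaterial for $N=\infty$. It is necessary for $N<\infty$, because the last term is quadratic in $g$.

### Previous work

For smooth flows, the transport characterization is due to McCann and Topping [MT]. Dynamic convexity was introduced by Sturm [St18]. The static theory is in [AGS15, EKS, BGGK]. To my knowledge, the only previous proof of the theorem above is that of [KS]; later work such as [Ko, KS2, ELS, La] quotes it.

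That proof has three long steps.

- (III)⇒(I) occupies §§6–7 of [KS]. It needs a space-time transport distance, its Hamilton–Jacobi dual, action and regularized entropy estimates, and a theory of dynamic evolution variational inequalities (EVIs).
- (III)⇒(II) needs a commutator estimate for $\Delta_t$ and $P_{t,s}$, velocity potentials, and a partition argument (§§2.4, 4.2).
- (II)⇒(IV) needs auxiliary weighted semigroups and several nested limits (§5.4).

It also relies on the parabolic Harnack inequality for time-dependent forms.

### What is new

The proof below uses none of this machinery. It rests on two observations.

1. **A crude EVI suffices.** The curvature bound on the slices gives an EVI with an error of order $W^2$, whether or not the space is a super-Ricci flow. We apply it only on short end segments of a geodesic, where the error disappears. This proves (II)⇒(I) from the same inequality as (I)⇒(II). That inequality also constructs $\hat P$ on $\mathcal P$ and shows that the Lipschitz requirement in (IV) always holds, as asserted without proof in [KS, Remark 1.10].

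2. **The dimension terms are dual.** Linearizing (II) gives an inequality in a weighted $H^{-1}$ norm. Integrating (III) gives one in the corresponding $H^1$ norm. The Riesz isomorphism identifies their dimension terms, and the two inequalities imply each other in a few lines.

No result of [KS] is assumed. We cite only an abstract existence theorem for linear parabolic equations and standard facts about a single slice. These facts involve the a priori constants $K,N'$, but not $N$ or conditions (I)–(IV). Borrowed ideas are credited where they occur.

## 2. Tools

### 2.1. Facts about one slice

Let $\mathcal D$ be the set of probability measures $\rho m_t$ with $\rho\in\mathcal F$ bounded between two positive constants. It does not depend on $t$. In this subsection we fix $t$ and omit it, and $H_h$ denotes the static heat semigroup.

**(S1) Calculus** [AGS14a, AGS14b]. The form $\Gamma$ obeys the chain and Leibniz rules. For Lipschitz $\varphi$ we have $\Gamma(\varphi)\le(\operatorname{lip}\varphi)^2$, where $\operatorname{lip}$ is the pointwise Lipschitz constant. Every $u\in\mathcal F$ is a limit in $\mathcal F$ of Lipschitz functions $\varphi_n$ with $\operatorname{lip}\varphi_n\to\Gamma(u)^{1/2}$ in $L^2$.

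For Lipschitz $\varphi$, the Hopf–Lax function $Q_a\varphi(x)=\inf_y\{\varphi(y)+d^2(x,y)/2a\}$, with $Q_0\varphi=\varphi$, is Lipschitz in $(a,x)$. It satisfies
$$\partial_aQ_a\varphi\le-\tfrac12(\operatorname{lip}Q_a\varphi)^2\ \text{ a.e.},\qquad \liminf_{a\downarrow0}\frac{Q_a\varphi-\varphi}a\ge-\tfrac12(\operatorname{lip}\varphi)^2 .$$
Kantorovich duality reads
$$\frac{W^2(\mu,\nu)}{2a}=\max_{\varphi\text{ Lipschitz}}\Big\{\int Q_a\varphi\,d\nu-\int\varphi\,d\mu\Big\}.$$

**(S2) The $\mathrm{RCD}(K,\infty)$ property** [AGS14b, DS]. If $\mu,\nu$ have finite entropy, then
$$\limsup_{h\downarrow0}\frac{W^2(H_h\mu,\nu)-W^2(\mu,\nu)}{2h}\le S(\nu)-S(\mu)-\frac K2W^2(\mu,\nu).$$
Along every geodesic $(\eta^a)$ between such measures, $S(\eta^a)-\frac K2a^2W^2(\mu,\nu)$ is convex and continuous on $[0,1]$. On $\mathcal P$, the map $H_h$ is $e^{-Kh}$-Lipschitz and does not increase entropy, and $H_h\mu\to\mu$ as $h\downarrow0$.

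**(S3) Compactness** ([St96]; see [JLZ, Theorem 1.2 and §2]). The global $L^2$ Poincaré inequality holds. For each $h>0$, the kernel of $H_h$ lies between two positive constants. In particular $H_h\mathcal P\subset\mathcal D$, so $\mathcal D$ is dense in $\mathcal P$.

We also use the triangle inequality in the form
$$W^2(\nu_0,\nu_n)\le\sum_{i=1}^n\lambda_i^{-1}W^2(\nu_{i-1},\nu_i),\qquad\lambda_i>0,\quad\sum\lambda_i=1. \tag{2}$$
Equality holds for consecutive points of a geodesic with parameter gaps $\lambda_i$.

### 2.2. The heat equations

We cite the following special case of [ADLO, Theorem 4.2], which extends a theorem of Lions.

> Let $\mathsf V\hookrightarrow\mathsf H$ be a dense continuous embedding of separable Hilbert spaces. Let $A(r)$ be associated with the form $a_1(r)+a_2(r)$. Suppose $a_1$ is symmetric, uniformly bounded and coercive on $\mathsf V$, and Lipschitz in $r$. Suppose $a_2$ is measurable in $r$ and uniformly bounded on $\mathsf V\times\mathsf H$. Let $B(r)$ be strongly measurable, and uniformly bounded and coercive on $\mathsf H$. Then, for each initial value in $\mathsf V$, the equation $\dot u+BAu=0$ has a unique solution in $H^1(\mathsf H)\cap C(\mathsf V)$ with $Au\in L^2(\mathsf H)$.

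Take $\mathsf V=\mathcal F$, $\mathsf H=L^2(m)$, $a_1(r)=\mathcal E_r+(\cdot,\cdot)_{L^2}$ and $B(r)=e^{f_r}$, and put the zeroth-order terms into $a_2$. For $u,g\in\mathcal F$ we obtain solutions in $H^1(L^2)\cap C(\mathcal F)$ of
$$\partial_ru_r=\Delta_ru_r,\quad u_s=u;\qquad\qquad \partial_r(g_re^{-f_r})=-e^{-f_r}\Delta_rg_r,\quad g_t=g .$$
The second equation is solved backwards. This defines $P$ and $P^*$. Uniqueness gives the propagator laws and $P_{t,s}1=1$. By the product rule, $\int u_rg_r\,dm_r$ is constant, so $P^*$ is adjoint to $P$.

The heat equation gives $\frac d{dr}\int(u_r^-)^2dm_r\le L\int(u_r^-)^2dm_r$, so $P$ preserves positivity. For $u\ge0$ it also gives $|\frac d{dr}\int u_r\,dm_r|\le L\int u_r\,dm_r$. By duality, $P^*$ preserves positivity and mass, and
$$e^{-L(t-s)}\le P^*_{t,s}1\le e^{L(t-s)}.$$
Hence $P$ and $P^*$ extend to uniformly bounded operators on $L^1$, $L^2$ and $L^\infty$.

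It follows that $\hat P_{t,r}(\rho m_t):=(P^*_{t,r}\rho)m_r$ maps $\mathcal D$ into $\mathcal D$. For such a flow $\mu_r=\rho_rm_r$, the densities are uniformly bounded above and away from zero, and
$$\frac d{dr}\int\psi\,d\mu_r=\mathcal E_r(\psi,\rho_r)\qquad(\psi\in\mathcal F). \tag{3}$$
This holds for every $r$, since the right side is continuous.

Finally, convexity of $\mathcal E_r$ and (1) give, for a.e. $r$,
$$\mathcal E_r(u_r)-e^{3L\delta}\mathcal E_{r-\delta}(u_{r-\delta})\le-2\int\Delta_ru_r\,(u_r-u_{r-\delta})\,dm_r .$$
Dividing by $\delta$ and letting $\delta\downarrow0$ shows that $\frac d{dr}\mathcal E_r(u_r)\le3L\mathcal E_r(u_r)$ in distributions. Thus
$$\mathcal E_t(P_{t,s}u)\le e^{3L(t-s)}\mathcal E_s(u). \tag{4}$$

### 2.3. The linearized distance

Again fix a time and omit it. Let $V=\mathcal F/\mathbb R$. By (S3), each $\mu\in\mathcal D$ makes $V$ a Hilbert space with inner product
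$$\langle u,v\rangle_\mu=\int\Gamma(u,v)\,d\mu .$$
Write $|\cdot|_\mu$ for its norm. The dual norm on $V^*$ is given by
$$\|\sigma\|_\mu^2=\sup_{\psi\in\mathcal F}\big\{2\sigma(\psi)-|\psi|_\mu^2\big\}.$$

Signed measures of mass zero with $L^2$ density belong to $V^*$. Those with density in $\mathcal F\cap L^\infty$ form a subspace $V_0^*$. It is dense, because only constants annihilate it.

Call a curve $(\mu^a)_{a\in[0,1]}$ in $\mathcal D$ *smooth* if its density is $C^1$ with values in $L^2$ and is uniformly bounded above and away from zero. The following lemma is a standard use of the Hopf–Lax formula; compare [Ku, BGGK].

**Lemma 1.** *For a smooth curve, put $\sigma^a=\partial_a\mu^a$. Then*
$$\text{(a)}\quad W^2(\mu^0,\mu^1)\le\int_0^1\|\sigma^a\|^2_{\mu^a}\,da,\qquad\quad\text{(b)}\quad\|\sigma^a\|_{\mu^a}\le\liminf_{\varepsilon\downarrow0}\frac{W(\mu^a,\mu^{a+\varepsilon})}\varepsilon .$$

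*Proof.* Let $\varphi$ be Lipschitz. For a.e. $a$,
$$\frac d{da}\int Q_a\varphi\,d\mu^a\le\sigma^a(Q_a\varphi)-\tfrac12|Q_a\varphi|^2_{\mu^a}\le\tfrac12\|\sigma^a\|_{\mu^a}^2 .$$
Integration and Kantorovich duality give (a). Duality also gives
$$\frac{W^2(\mu^a,\mu^{a+\varepsilon})}{2\varepsilon^2}\ge\int Q_\varepsilon\varphi\,d\,\frac{\mu^{a+\varepsilon}-\mu^a}\varepsilon+\int\frac{Q_\varepsilon\varphi-\varphi}\varepsilon\,d\mu^a .$$
By Fatou's lemma, the lower limit is at least $\sigma^a(\varphi)-\frac12\int(\operatorname{lip}\varphi)^2d\mu^a$. Approximating any $\psi\in\mathcal F$ as in (S1) gives (b). ∎

For a flow in $\mathcal D$, (3) shows that $\|\mu_r-\mu_q\|\le C|r-q|$. Lemma 1(a), applied to the straight segment from $\mu_q$ to $\mu_r$, then shows that the flow is Lipschitz in Wasserstein distance.

## 3. Equivalence of (I) and (II)

We differentiate the distance using Kantorovich potentials, as in [AGMR] and [KS, §4.1]. The time shift in the proof is the device of [AGS08, Lemma 4.3.4].

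**Proposition 2.** *Let $(\mu_r)_{r\le t}$ be a flow in $\mathcal D$. Let $\nu_r$ be either (i) another flow in $\mathcal D$, or (ii) a fixed measure of finite entropy. Then $w(r)=\frac12W_r^2(\mu_r,\nu_r)$ is Lipschitz. For a.e. $r$ and every $W_r$-geodesic $(\eta^a)$ from $\mu_r$ to $\nu_r$, with $e(a)=S_r(\eta^a)$,*
$$w'(r)\ge\Lambda_r(\mu_r,\nu_r)+\begin{cases}e'(1)-e'(0)&\text{in case (i)},\\ -e'(0)&\text{in case (ii)}.\end{cases}$$

*Proof.* The function $G(q,r)=\frac12W_q^2(\mu_r,\nu_r)$ is Lipschitz. For $0<p<q<t$ and small $\delta>0$,
$$\int_p^q\frac{w(r+\delta)-w(r)}\delta\,dr=\int_{p+\delta}^{q+\delta}\frac{G(r,r)-G(r-\delta,r)}\delta\,dr+\int_p^q\frac{G(r,r+\delta)-G(r,r)}\delta\,dr .$$
All the quotients are bounded. Since $p,q$ are arbitrary, Fatou's lemma gives, for a.e. $r$,
$$w'(r)\ge\Lambda_r(\mu_r,\nu_r)+\liminf_{\delta\downarrow0}\frac{G(r,r+\delta)-G(r,r)}\delta . \tag{5}$$

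Fix such an $r$. Optimal Lipschitz Kantorovich potentials $\varphi,\psi$ for $(\mu_r,\nu_r)$ satisfy, for all $\alpha,\beta\in\mathcal P$,
$$\tfrac12W_r^2(\alpha,\beta)-\tfrac12W_r^2(\mu_r,\nu_r)\ge\int\varphi\,d(\alpha-\mu_r)+\int\psi\,d(\beta-\nu_r). \tag{6}$$
By (3), the lower limit in (5) is at least $\mathcal E_r(\varphi,\rho_r)$ in case (ii). In case (i) it is at least $\mathcal E_r(\varphi,\rho_r)+\mathcal E_r(\psi,\tilde\rho_r)$, where $\nu_r=\tilde\rho_rm_r$.

Let $H_h$ be the static semigroup at time $r$. By (6) and then (2), for $0<a<1$,
$$\int\varphi\,d(H_h\mu_r-\mu_r)\le\frac{W_r^2(H_h\mu_r,\nu_r)-W_r^2(\mu_r,\nu_r)}2\le\frac{W_r^2(H_h\mu_r,\eta^a)-W_r^2(\mu_r,\eta^a)}{2a}.$$
Divide by $h$ and let $h\downarrow0$. By (S2),
$$-\mathcal E_r(\varphi,\rho_r)\le\frac{e(a)-e(0)}a-\frac K2\,a\,W_r^2(\mu_r,\nu_r).$$
Hence $\mathcal E_r(\varphi,\rho_r)\ge-e'(0)$. In case (i), reversing the geodesic gives $\mathcal E_r(\psi,\tilde\rho_r)\ge e'(1)$. ∎

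The next result holds without any of (I)–(IV). Put $C_0=L-K/2$.

**Corollary 3.**

**(a)** *The map $\hat P_{t,s}$ extends continuously to $\mathcal P$, where it is dual to $P_{t,s}$, and every flow $r\mapsto\mu_r$ is continuous. For Lipschitz $u$,*
$$\operatorname{Lip}_t(P_{t,s}u)\le e^{(L-K)(t-s)}\operatorname{Lip}_s(u).$$

**(b)** *(Crude EVI.) For $\mu\in\mathcal P$ and $\nu$ of finite entropy,*
$$\tfrac12W_t^2(\mu,\nu)-\tfrac12W_s^2(\mu_s,\nu)\ge\int_s^t\big[S_r(\mu_r)-S_r(\nu)-C_0W_r^2(\mu_r,\nu)\big]dr. \tag{7}$$

**(c)** *For $\mu\in\mathcal P$, the function $S_r(\mu_r)+Lr$ is nondecreasing, and finite for $r<t$. Moreover, $S_r(\mu_r)\to S_t(\mu)$ as $r\uparrow t$.*

**(d)** *For fixed $s<t$, the pairs $(\mu,\nu)$ satisfying the inequality in (II) form a closed set.*

*Proof.* By (S2), along a geodesic of length $W$,
$$e'(1)-e'(0)\ge KW^2,\qquad -e'(0)\ge e(0)-e(1)+\tfrac K2W^2 .$$

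(a) Case (i) of Proposition 2 gives $w'\ge2(K-L)w$. Thus, on $\mathcal D$,
$$W_s(\mu_s,\nu_s)\le e^{(L-K)(t-s)}W_t(\mu,\nu).$$
So $\hat P$ extends to an affine propagator on $\mathcal P$ with the same bound. Its flows are uniform limits of continuous flows.

The function $\tilde u(x)=\int u\,d\hat P_{t,s}\delta_x$ has the asserted Lipschitz bound. The identity $\int\tilde u\,d\mu=\int u\,d\mu_s$ holds for finitely supported $\mu$, and hence for all $\mu$. Taking $\mu\in\mathcal D$ shows that $\tilde u=P_{t,s}u$ a.e.

(b) For $\mu\in\mathcal D$, integrate case (ii). The general case follows by density, lower semicontinuity of the entropy, and Fatou's lemma.

(c) For flows in $\mathcal D$,
$$\frac d{dr}S_r(\mu_r)=\mathcal E_r(\rho_r,\log\rho_r)+\int\partial_rf_r\,d\mu_r\ge-L .$$
For a general flow and $r<q\le t$, approximate $\mu_q$ by $H_h\mu_q$, using the static semigroup at time $q$. Lower semicontinuity gives $S_r(\mu_r)\le S_q(\mu_q)+L(q-r)$. Finiteness now follows from (7), and the limit at $t$ from lower semicontinuity.

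(d) Let $\mu^n\to\mu$ and $r<q<t$. Apply (7) on $[r,q]$ to the flow of $\mu^n$, with fixed measure $\mu_q$. Since $\mu_q^n\to\mu_q$, the monotonicity in (c) gives
$$\limsup_nS_r(\mu_r^n)\le S_q(\mu_q)+2L(q-r)+C_0\max_{r\le\tau\le q}W_\tau^2(\mu_\tau,\mu_q).$$
Let $q\downarrow r$ and use lower semicontinuity. We get $S_r(\mu^n_r)\to S_r(\mu_r)$ at every continuity point of the monotone function in (c), hence for a.e. $r$. Fatou's lemma finishes the proof. ∎

**Proof of (I)⇒(II).** For $\mu,\nu\in\mathcal D$, Proposition 2(i) and (I) give $w'(r)\ge\frac1N(S_r(\mu_r)-S_r(\nu_r))^2$ a.e. Integrate and apply Corollary 3(d). ∎

**Proof of (II)⇒(I).** We cut the geodesic into three pieces, as in [KS, §7.4]; compare [DS]. Fix any $t\in(0,T]$ and a geodesic as in (I), of length $W$. For $0<a<\frac12$, let $\alpha_r,\beta_r$ be the flows from $\eta^a,\eta^{1-a}$ at time $t$. By (2),
$$W_s^2(\eta^0,\eta^1)\le\frac{W_s^2(\eta^0,\alpha_s)}a+\frac{W_s^2(\alpha_s,\beta_s)}{1-2a}+\frac{W_s^2(\beta_s,\eta^1)}a,$$
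with equality at $s=t$.

Subtract this inequality from the equality and divide by $2(t-s)$. Estimate the middle term by (II) and the outer terms by (7). As $s\uparrow t$, Corollary 3(c) yields
$$\Lambda_t(\eta^0,\eta^1)\ge\frac{e(a)-e(0)}a+\frac{e(1-a)-e(1)}a-2C_0aW^2+\frac{(e(a)-e(1-a))^2}{N(1-2a)} .$$
Letting $a\downarrow0$ proves (I), in fact for every $t$. ∎

## 4. Linearization and duality

Let $\mu_r=\rho_rm_r$ be a flow in $\mathcal D$, and put $\ell_r=\log\rho_r$. Write $\langle\cdot,\cdot\rangle_r$, $|\cdot|_r$ and $\|\cdot\|_r$ for the objects of §2.3 formed with $\Gamma_r$ and $\mu_r$.

By (4), the propagators act on $V$ with uniformly bounded norms. For $\sigma\in V^*$, put $\sigma_r=\sigma\circ P_{t,r}$. Then $\sigma_r(u_r)$ does not depend on $r$. If $\sigma=km_t$, then $\sigma_r=(P^*_{t,r}k)m_r$.

We introduce two conditions, each required for all $0<s<t<T$ and all $\mu\in\mathcal D$:
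$$|u_t|_t^2+\frac2N\int_s^t\langle u_r,\ell_r\rangle_r^2\,dr\le|u|_s^2\qquad\text{for all }u\in V, \tag{E}$$
$$\|\sigma_s\|_s^2+\frac2N\int_s^t\sigma_r(\ell_r)^2\,dr\le\|\sigma\|_t^2\qquad\text{for all }\sigma\in V^*. \tag{E*}$$

Both integrands are continuous in $r$. For the first, this follows from
$$\langle u_r,\ell_r\rangle_r=\mathcal E_r(u_r,\rho_r),\qquad\text{which equals }-\int\Delta_ru_r\,d\mu_r\text{ for a.e. }r. \tag{8}$$
For the second, it follows from continuity in $L^2$ when $\sigma\in V_0^*$. It extends to $V^*$ by uniform approximation, since $P_{t,r}\ell_r$ is bounded in $V$. The same bounds show that it suffices to check (E) and (E\*) on dense subspaces.

**Proposition 4.** *(II) is equivalent to (E\*).*

The principle is that a map is a contraction exactly when its differential is. For its use in Wasserstein space see [OW], and for dimensional estimates see [BGG, BGGK].

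*Proof.* Assume (II), and let $\sigma\in V_0^*$. For small $\varepsilon>0$, the segment from $\mu$ to $\mu+\varepsilon\sigma$ lies in $\mathcal D$ and stays above $(1-C\varepsilon)\mu$. Lemma 1(a) gives
$$W_t^2(\mu,\mu+\varepsilon\sigma)\le\frac{\varepsilon^2\|\sigma\|_t^2}{1-C\varepsilon}.$$
The flow of $\mu+\varepsilon\sigma$ is $\mu_r+\varepsilon\sigma_r$. The derivative of its entropy at $\varepsilon=0$ is $\sigma_r(\ell_r)$. Apply (II) to $\mu$ and $\mu+\varepsilon\sigma$, and divide by $\varepsilon^2$. Lemma 1(b) and Fatou's lemma give (E\*).

Conversely, assume (E\*), and let $0<s<t<T$ and $\mu,\nu\in\mathcal P$. Extend a $W_t$-geodesic $(\eta^b)$ from $\mu$ to $\nu$ constantly outside $[0,1]$. With a standard mollifier $\kappa_\varepsilon$ and the static semigroup at time $t$, set
$$\mu^a=H_\varepsilon\int\kappa_\varepsilon(a-b)\,\eta^b\,db,\qquad\sigma^a=\partial_a\mu^a .$$
This curve is smooth by (S3). By (S2) and convexity of $W_t^2$, it is Lipschitz with constant $e^{-K\varepsilon}W_t(\mu,\nu)$. By Lemma 1(b), this constant bounds $\|\sigma^a\|_t$. Here and in the next display, the norms are those of the flow of $\mu^a$.

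For each $r$, the curve $a\mapsto\mu_r^a$ is smooth with derivative $\sigma_r^a$, and $\partial_aS_r(\mu_r^a)=\sigma_r^a(\ell_r^a)$. Lemma 1(a), Jensen's inequality and (E\*) give
$$\begin{aligned}
W_s^2(\mu_s^0,\mu_s^1)+\frac2N\int_s^t\big(S_r(\mu_r^1)-S_r(\mu_r^0)\big)^2dr
&\le\int_0^1\Big[\|\sigma_s^a\|_s^2+\frac2N\int_s^t\sigma_r^a(\ell_r^a)^2dr\Big]da\\
&\le e^{-2K\varepsilon}W_t^2(\mu,\nu).
\end{aligned}$$
As $\varepsilon\downarrow0$, we have $\mu^0\to\mu$ and $\mu^1\to\nu$. The convergence of entropies established in the proof of Corollary 3(d), together with Fatou's lemma, gives (II) for $0<s<t<T$. The cases $s=0$ and $t=T$ follow by applying this on smaller intervals and using continuity of the flows. ∎

**Proposition 5.** *(E) is equivalent to (E\*).*

*Proof.* We use twice that a nondecreasing function $F$ satisfies $F(t)-F(s)\ge\int_s^tF'$. Let $s\le p<q\le t$.

Assume (E). Given $\sigma$, choose $v\in V$ with $\sigma_p=\langle v,\cdot\rangle_p$. Then
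$$2\|\sigma_p\|_p^2=2\sigma_q(P_{q,p}v)\le\|\sigma_q\|_q^2+|P_{q,p}v|_q^2\le\|\sigma_q\|_q^2+\|\sigma_p\|_p^2-\frac2N\int_p^q\langle P_{r,p}v,\ell_r\rangle_r^2\,dr .$$
Thus $\|\sigma_r\|_r^2$ is nondecreasing. The integrand is continuous and equals $\sigma_p(\ell_p)^2$ at $r=p$. Letting $q\downarrow p$ shows that the derivative of $\|\sigma_r\|_r^2$ is at least $\frac2N\sigma_r(\ell_r)^2$ a.e. This proves (E\*).

Assume (E\*). Given $u$, start the backward evolution at time $q$ from $\sigma_q=\langle u_q,\cdot\rangle_q$. Then
$$2|u_q|_q^2=2\sigma_p(u_p)\le|u_p|_p^2+\|\sigma_p\|_p^2\le|u_p|_p^2+|u_q|_q^2-\frac2N\int_p^q\sigma_r(\ell_r)^2\,dr .$$
Thus $-|u_r|_r^2$ is nondecreasing. The integrand is continuous and equals $\langle u_q,\ell_q\rangle_q^2$ at $r=q$. Letting $p\uparrow q$ shows that the derivative of $-|u_r|_r^2$ is at least $\frac2N\langle u_r,\ell_r\rangle_r^2$ a.e. This proves (E). ∎

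## 5. The gradient estimate and the Bochner inequality

**Proposition 6.** *(E) is equivalent to (III).*

*Proof.* Fix $s,t,u$, and put
$$A=P_{t,s}\Gamma_s(u)-\Gamma_t(u_t)\in L^1,\qquad Z(x)(r)=P_{t,r}\Delta_ru_r(x).$$
The $L^2(m)$-valued map $r\mapsto P_{t,r}\Delta_ru_r$ is weakly measurable by duality, and its norm is square integrable. Hence $Z\in L^2(m;Y)$, where $Y=L^2(s,t)$.

Condition (III) says that $A\ge\frac2N\|Z\|_Y^2$ a.e. By (8), condition (E) says that
$$\int A\,d\mu\ge\frac2N\Big\|\int Z\,d\mu\Big\|_Y^2\qquad\text{for all }\mu\in\mathcal D .$$
So (III) implies (E) by Jensen's inequality. Conversely, (E) gives, for each $c\in Y$,
$$\int\Big[A-\frac2N\big(2(c,Z)_Y-\|c\|_Y^2\big)\Big]d\mu\ge0\qquad\text{for all }\mu\in\mathcal D .$$
Since $\mathcal D$ contains all positive Lipschitz probability densities, the bracket is nonnegative a.e. Optimizing over a countable dense set of $c$ gives (III). ∎

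The last step is the Bakry–Ledoux interpolation [BL]. We arrange the computation of [KS, §5.2] as an identity, which gives both implications at once.

**Lemma 7.** *Let $0<s<t<T$, let $u$ be Lipschitz, and let $g\in\mathcal F\cap L^\infty$. Then $h(r)=\int\Gamma_r(u_r)g_r\,dm_r$ is absolutely continuous on $[s,t]$. For every choice of $\dot\Gamma$,*
$$h'(r)=\int\dot\Gamma_r(u_r)g_r\,dm_r-2\,\mathbf\Gamma_{2,r}(u_r)(g_r)\qquad\text{for a.e. }r.$$

*Proof.* By Corollary 3(a), the $u_r$ are uniformly Lipschitz. In particular, weak limits $\dot\Gamma$ exist by (1). The functions $u_r,g_r$ are uniformly bounded and are continuous in $\mathcal F$, so $h$ is continuous. Put
$$\omega_r=g_re^{-f_r},\qquad b_r=\big(g_r\Delta_ru_r+\Gamma_r(u_r,g_r)\big)e^{-f_r}.$$
Then $b\in L^2((s,t)\times X)$. For a.e. $r$ and all bounded $\psi\in\mathcal F$, the Leibniz rule gives
$$\int\Gamma_r(u_r,\psi)\,\omega_r\,dm=-\int b_r\psi\,dm .$$
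Let the subscripts $\pm$ denote the times $r\pm\delta$. Using this formula at both times with $\psi=u_+-u_-$, we get
$$\begin{aligned}
\frac{h_+-h_-}{2\delta}={}&-\int(b_++b_-)\frac{u_+-u_-}{2\delta}\,dm+\int\Gamma_+(u_+,u_-)\frac{\omega_+-\omega_-}{2\delta}\,dm\\
&+\int\frac{(\Gamma_+-\Gamma_-)(u_+,u_-)}{2\delta}\,\omega_-\,dm .
\end{aligned} \tag{9}$$

Let $J\subset(s,t)$ be a compact interval. As $\delta\downarrow0$, the following limits hold strongly in $L^2(J\times X)$:
$$b_\pm\to b_r,\qquad\omega_-\to\omega_r,\qquad\frac{u_+-u_-}{2\delta}\to\Delta_ru_r,\qquad\frac{\omega_+-\omega_-}{2\delta}\to-e^{-f_r}\Delta_rg_r .$$
Likewise $\Gamma_+(u_+,u_-)\to\Gamma_r(u_r)$, since these functions are uniformly bounded and converge in $L^1$.

Polarizing (1) gives $|(\Gamma_+-\Gamma_-)(\varphi,\psi)|\le C\delta\,\Gamma_r(\varphi)^{1/2}\Gamma_r(\psi)^{1/2}$. So replacing $(u_+,u_-)$ by $(u_r,u_r)$ in the last quotient of (9) changes it by at most
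$$C\big(\Gamma_r(u_+-u_r)^{1/2}+\Gamma_r(u_--u_r)^{1/2}\big),$$
which tends to zero in $L^2(J\times X)$. Along the sequence defining $\dot\Gamma$, that quotient therefore converges weakly to $\dot\Gamma_r(u_r)$.

Multiply (9) by a test function of $r$, integrate, and pass to the limit. This gives the asserted formula in distributions. Its right side belongs to $L^1(s,t)$, so $h$ is absolutely continuous. ∎

**Proposition 8.** *(E) is equivalent to (IV).*

*Proof.* The Lipschitz requirement in (IV) always holds, by Corollary 3(a). By Lemma 7, the inequality in (IV) is equivalent to
$$h(q)+\frac2N\int_p^q\mathcal E_r(u_r,g_r)^2\,dr\le h(p)\qquad\text{for all }s\le p<q\le t. \tag{10}$$
If $gm_t\in\mathcal D$, this is precisely (E) on $[p,q]$, by (8).

Thus (IV) gives (E) for Lipschitz $u$, and then for all $u$ by density. Conversely, (E) gives (10) with $g$ replaced by $(g+\varepsilon)/(1+\varepsilon m_t(X))$. Since $P^*$ is linear, letting $\varepsilon\downarrow0$ gives (10) for $g$. ∎

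Section 3 and Propositions 4, 5, 6 and 8 give
$$\text{(I)}\iff\text{(II)}\iff(\mathrm E^*)\iff(\mathrm E)\iff\text{(III)},\qquad(\mathrm E)\iff\text{(IV)} .$$
The theorem is proved. ∎

## 6. A by-product: the sharp EVI

The sharp inequality of [KS, Theorem 1.8] was not needed above, but it also follows quickly from (7). We do not treat the uniqueness assertion of that theorem.

Let $W_{s,t}^2(\mu,\nu)$ be the infimum of $\int_0^1|\dot\gamma^a|^2_{s+a(t-s)}\,da$ over absolutely continuous curves from $\mu$ to $\nu$, where $|\dot\gamma|_r$ is the $W_r$-speed.

**Corollary 9.** *Assume (II). For $\mu,\nu$ of finite entropy,*
$$\liminf_{s\uparrow t}\frac{W_t^2(\mu,\nu)-W_{s,t}^2(\mu_s,\nu)}{2(t-s)}\ge S_t(\mu)-S_t(\nu).$$

*Proof.* Let $(\eta^a)$ be a $W_t$-geodesic from $\mu$ to $\nu$, with length $W$ and entropy $e(a)$. Fix $n$. Put $\delta=t-s$, $t_i=s+i\delta/n$ and $\gamma_i=\hat P_{t,t_i}\eta^{i/n}$, so that $\gamma_0=\mu_s$ and $\gamma_n=\nu$.

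Apply (7) on $[t_i,t_{i+1}]$ to the flow of $\eta^{i/n}$, with fixed measure $\gamma_{i+1}$. Then apply (II) on $[t_{i+1},t]$. By Corollary 3(c), as $\delta\downarrow0$,
$$\tfrac12W_{t_i}^2(\gamma_i,\gamma_{i+1})\le\frac{W^2}{2n^2}+\frac\delta n\Big[e\big(\tfrac{i+1}n\big)-e\big(\tfrac in\big)+\frac{C_0W^2}{n^2}+o(1)\Big].$$
Joining consecutive points by $W_{t_i}$-geodesics gives
$$\tfrac12W_{s,t}^2(\mu_s,\nu)\le\exp(2L\delta/n)\Big[\tfrac12W^2+\delta\Big(e(1)-e(0)+\frac{C_0W^2}n+o(1)\Big)\Big].$$
The lower limit in the statement is therefore at least $e(0)-e(1)-(C_0+L)W^2/n$. Let $n\to\infty$. ∎
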